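# On the Ratio of the Cut-Set Bound to the Capacity of Gaussian Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

The largest factor by which the cut-set bound can exceed the capacity of a Gaussian relay network is determined. For networks with one source and one destination, in which every node hears at most $a$ nodes and is heard by at most $b$ nodes, this factor is shown to be exactly $ab$, for all $a,b\ge2$. A fraction $1/(ab)$ of the cut-set bound is achieved for all channel gains by scheduling, multiple access coding and routing. For the converse, a recursive family of networks is constructed on which no coding scheme does asymptotically better. It follows that the best constant in the multiplicative approximation of Avestimehr, Diggavi and Tse is $(1+o(1))d^2$ for networks of maximum degree $d$. The sharp constants relating the wideband capacity to the maximum flow of the network are also derived, and the factor $ab$ is shown to remain exact for any number of antennas.

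## I. Introduction

A signal sent in a wireless network reaches several nodes, and signals sent at the same time add up at each receiver. Relays can turn both effects to their advantage, by pooling their observations and by beamforming. The cut-set bound [1], [2] grants them this cooperation at no cost on each side of a cut. Since the capacity is unknown even with a single relay, this bound is the usual benchmark for relaying schemes. Two measures of its accuracy are of interest: the *additive gap* and the *multiplicative gap*. The first is informative when the rates are large compared to the size of the network. The second is meaningful at all rates.

In [3], the additive gap is shown to be at most linear in the number of nodes, for all channel gains. The constant is improved in [4]. By [5], [6], linear growth cannot be avoided. In [7], the same order is shown to be necessary for every computable estimate of the capacity.

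Less is known about the multiplicative gap. In [3, Sec. VIII-E], the cut-set bound is shown to be at most $2d(d+1)$ times the capacity, where $d$ is the maximum degree. In [8], this factor is reduced to $14$ for symmetric diamond networks and to $O(\log^4N)$ for general diamond networks with $N$ relays, although these networks have degree $N$. The same paper asks whether such uniform approximations extend to general networks. This leaves open the best factor in the theorem of [3], and whether it has to depend on the degree at all.

In this work, we find the best factor. If the in-degrees are at most $a$ and the out-degrees are at most $b$, with $a,b\ge2$, the supremum of the ratio of the cut-set bound to the capacity is $ab$. In particular, the ratio can approach $4$ in networks where no node has more than three neighbors. The factor $a$ is the gain of transmit beamforming and the factor $b$ is the gain of receive combining. In our examples the cut-set bound counts both gains in full, while no code obtains more than a vanishing part of either.

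The achievability proof follows the layering approach of [9], in which local codes turn a wireless network into a polymatroidal network. The converse uses an auxiliary receiver (see [10] for this method) and two inequalities. The first inequality charges the beamforming gain to the dependence among the transmitters. The tradeoff between such dependence and the rate of the incoming links goes back to [11]–[13], and is also used in [7]. The second inequality charges the combining gain to the noise forwarded by the receivers. It extends an inequality of Liu and Özgür [14] from discrete relay messages to arbitrary relay outputs. We place a weak hop in a network where both charges reduce the end-to-end rate. The way this network forces its input links to be fully used is similar to examples in nested multicast [15]. The loss in one such network is small, and we accumulate it by repeatedly substituting the network for its own links.

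Section II gives the model, and section III presents the coding scheme. The two inequalities are proved in section IV. In section V, we construct the extremal networks and prove the main result. Section VI treats multiple antennas, and section VII contains the conclusions.

All logarithms are natural and rates are in nats. We write $E[.]$ for expectation, $h(.)$ for differential entropy and $D(.\|.)$ for relative entropy. The Euclidean norm and inner product are $\|.\|$ and $\langle.,.\rangle$, and $(.)^\dagger$ is the conjugate transpose. The *total correlation* of $X=(X_1,\dots,X_a)$ is $\mathrm{TC}(X)=D(P_X\|P_{X_1}\times\cdots\times P_{X_a})$. It cannot increase when the components are processed separately.

## II. System Model

A network is a finite directed graph without loops, with a source $s$ and a destination $t$. Cycles are allowed. The link from $i$ to $j$ has a fixed gain $h_{ji}\in\mathbb C\setminus\{0\}$, known to all nodes, and $|h_{ji}|^2$ is called its *power gain*. Denoting the set of in-neighbors of $j$ by $\mathrm{In}(j)$, the signal received by node $j$ in each channel use is

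$$Y_j=\sum_{i\in \mathrm{In}(j)}h_{ji}X_i+Z_j. \tag{1}$$

The noises $Z_j\sim\mathcal{CN}(0,1)$ are independent across nodes and time. The nodes are full duplex and operate strictly causally. In a block of length $n$, each node has expected energy at most $n$. The capacity $C$ is the supremum of the rates at which $s$ can communicate to $t$ with vanishing error probability.

A *cut* is a set $\Omega$ of nodes with $s\in\Omega$ and $t\notin\Omega$. The cut-set bound [2] states that

$$C\le\overline C\triangleq\sup\ \min_\Omega\ I(X_\Omega;Y_{\Omega^c}|X_{\Omega^c}), \tag{2}$$

where the supremum is over all joint input distributions with $E|X_i|^2\le1$ for every $i$.

**Definition 1** *An $(a,b)$-network is a network whose in-degrees are at most $a$ and whose out-degrees are at most $b$. The multiplicative gap $\Gamma(a,b)$ is the supremum of $\overline C/C$ over all $(a,b)$-networks with a path from $s$ to $t$.*

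The size of the network and its gains are unrestricted in this definition. We assume $a,b\ge2$, since otherwise there is only one path from $s$ to $t$.

## III. Routing over Multiple Access Channels

In this section, we show that $\Gamma(a,b)\le ab$. For $\mathcal A\subset\mathrm{In}(j)$, define

$$f_j(\mathcal A)=\log\Big(1+a\sum_{i\in\mathcal A}|h_{ji}|^2\Big),\qquad C^+=\min_\Omega\sum_{j\notin\Omega}f_j(\mathrm{In}(j)\cap\Omega). \tag{3}$$

Each $f_j$ is nondecreasing and submodular, and vanishes on the empty set.

**Lemma 1** *For every $(a,b)$-network, $\overline C\le C^+$.*

*Proof:* Subtracting the signals of the nodes in $\Omega^c$ and using the subadditivity of entropy, we obtain

$$I(X_\Omega;Y_{\Omega^c}|X_{\Omega^c})\le\sum_{j\notin\Omega}\Big[h\Big(\sum_{i\in\mathrm{In}(j)\cap\Omega}h_{ji}X_i+Z_j\Big)-h(Z_j)\Big]. \tag{4}$$

The inner sum has at most $a$ terms. By the Cauchy–Schwarz inequality, its second moment is at most $a\sum_{i\in\mathrm{In}(j)\cap\Omega}|h_{ji}|^2$. The Gaussian bound on entropy gives the result. ■

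We use the following case of the max-flow min-cut theorem for polymatroidal networks [16]. Suppose each node $j$ has a nondecreasing submodular function $f_j$ on the subsets of $\mathrm{In}(j)$, with $f_j(\emptyset)=0$. Call a nonnegative flow $(x_{ij})$ from $s$ to $t$ feasible if $\sum_{i\in\mathcal A}x_{ij}\le f_j(\mathcal A)$ for all $j$ and all $\mathcal A\subset\mathrm{In}(j)$. Then the largest value of a feasible flow is the minimum in (3).

**Theorem 1** *For every $(a,b)$-network,*

$$C\ge\frac{C^+}{ab}\ge\frac{\overline C}{ab}. \tag{5}$$

*Proof:* A node shares an in-neighbor with at most $a(b-1)<ab$ other nodes. Hence, the nodes can be colored greedily with $ab$ colors, so that two nodes with a common in-neighbor have different colors.

Divide each block into $ab$ equal slots, one for each color. A node has at most one out-neighbor of the color of the current slot. If it has one, it transmits to that neighbor with power $a$, and otherwise it is silent. Each node transmits in at most $b$ slots, so the power constraint is met.

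In the slot of its own color, node $j$ hears only signals intended for it. It is therefore the receiver of a Gaussian multiple access channel. It can decode independent messages from its in-neighbors at any rates in the interior of the region

$$\sum_{i\in\mathcal A}x_{ij}\le\frac{1}{ab}f_j(\mathcal A),\qquad \mathcal A\subset\mathrm{In}(j).$$

By the flow theorem, there is a flow of value $C^+/(ab)$ satisfying these constraints. Decompose it into paths, reduce the rates slightly, and move each submessage one hop along its path in each block. The loss due to the delay vanishes as the number of blocks grows. The second inequality in (5) is Lemma 1. ■

## IV. Auxiliary Receiver for a Weak Hop

The scheme of section III uses neither beamforming nor the combining of observations. To show that it cannot be improved in general, we need to know what these two operations cost.

Consider a hop in which several transmitters produce a sum signal $T$, and several receivers observe $T$ in independent noises. We add an auxiliary receiver whose noise is slightly weaker than theirs. Lemma 2 bounds what this receiver learns. Lemma 3 bounds what an actual receiver can add to it. Neither inequality has a term depending on the block length alone, which makes them useful at arbitrarily low signal-to-noise ratio.

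**Lemma 2** *Let $X=(X_1,\dots,X_a)$ be arbitrarily dependent random vectors in $\mathbb C^n$ with finite second moments. Let $V_\gamma=\sqrt\gamma\sum_iX_i+Z$, where $\gamma\ge0$ and $Z\sim\mathcal{CN}(0,I_n)$ is independent of $X$. Then*

$$I(X;V_\gamma)\le\gamma\sum_{i=1}^aE\|X_i\|^2+\mathrm{TC}(X). \tag{6}$$

*Proof:* Put $S=\sum_iX_i$, $\hat S_u=E[S|V_u]$ and $\hat S_{u,i}=E[S|V_u,X_i]$. The I-MMSE formula [17] for complex inputs with finite second moment, applied without and with conditioning on $X_i$, gives

$$I(X;V_\gamma)=\int_0^\gamma E\|S-\hat S_u\|^2\,\mathrm du,\qquad I(X;V_\gamma|X_i)=\int_0^\gamma E\|S-\hat S_{u,i}\|^2\,\mathrm du.$$

Subtracting and using orthogonality,

$$I(X_i;V_\gamma)=\int_0^\gamma E\|\hat S_{u,i}-\hat S_u\|^2\,\mathrm du. \tag{7}$$

On the other hand,

$$\begin{aligned}E\|S-\hat S_u\|^2&\overset{(i)}{=}\sum_i\mathrm{Re}\,E\langle X_i,S-\hat S_u\rangle\overset{(ii)}{=}\sum_i\mathrm{Re}\,E\langle X_i,\hat S_{u,i}-\hat S_u\rangle\\&\le\frac12\sum_i\Big(E\|X_i\|^2+E\|\hat S_{u,i}-\hat S_u\|^2\Big),\end{aligned}$$

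where $(i)$ holds because $S-\hat S_u$ is orthogonal to $\hat S_u$, and $(ii)$ is obtained by conditioning on $(V_u,X_i)$. Integrating over $u$ and using (7),

$$2I(X;V_\gamma)\le\gamma\sum_iE\|X_i\|^2+\sum_iI(X_i;V_\gamma). \tag{8}$$

Finally, expanding $D(P_{X,V_\gamma}\|P_{X_1}\times\cdots\times P_{X_a}\times P_{V_\gamma})$ in two ways yields

$$I(X;V_\gamma)+\mathrm{TC}(X)=\sum_iI(X_i;V_\gamma)+\mathrm{TC}(X|V_\gamma).$$

The conditional total correlation on the right is nonnegative. Substituting in (8) proves (6). ■

The next lemma uses Borell's reverse hypercontractive inequality [18], in the following form. Let $Z_0,Z$ be independent $\mathcal{CN}(0,I_n)$ vectors and let $0<\sigma<1$. For every $\psi\ge0$ with $0<E\psi(Z)<\infty$,

$$E_{Z_0}\log E_Z\,\psi\big(\sigma Z_0+\sqrt{1-\sigma^2}Z\big)\ge\frac1{1-\sigma^2}\log E\big[\psi(Z)^{1-\sigma^2}\big]. \tag{9}$$

When $M$ below is a discrete function of $Y$, the lemma is the inequality $H(M|V)\le H(M|T)/(1-\sigma^2)$ obtained in [14], and we follow that argument. We need the general case, because $M$ will be the output of a noisy network.

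**Lemma 3** *Let $Y=T+Z$ and $V=T+\sigma Z_0$, where $T$ is a random vector in $\mathbb C^n$ independent of $(Z_0,Z)$. Let $M$ be a random vector obtained by passing $Y$ through any channel, with $I(Y;M)<\infty$. Then*

$$I(T;M|V)\le\frac{\sigma^2}{1-\sigma^2}\,I(Y;M|T). \tag{10}$$

*Proof:* Since $I(Y;M)<\infty$ and $Y$ has a positive density, the law of $M$ given $Y=y$ has a jointly measurable density $k(y,m)$ with respect to $P_M$, for Lebesgue almost every $y$. Set $k=1$ for the remaining $y$. Define

$$r(\tau,m)=E\,k(\tau+Z,m),\qquad q(v,m)=E\,k\big(v+\sqrt{1-\sigma^2}Z,m\big).$$

Then $r(\tau,.)$ is the density of $M$ given $T=\tau$. The variables $\log k(Y,M)$ and $\log r(T,M)$ are integrable, with means $I(Y;M)$ and $I(T;M)$.

For each $v$, $q(v,.)$ is a probability density with respect to $P_M$. Let $\ell(v,.)$ be the true density of $M$ given $V=v$. We have $\log q\le\log\ell+q/\ell-1$ and $E[q(V,M)/\ell(V,M)]\le1$. Hence, $\log q(V,M)$ has an integrable positive part, and

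$$E\log q(V,M)\le I(V;M). \tag{11}$$

Now condition on $(T,M)=(\tau,m)$, where we may assume $0<r(\tau,m)<\infty$. The vector $Z_0$ is still $\mathcal{CN}(0,I_n)$, while $Y$ has density $k(.,m)/r(\tau,m)$ with respect to $\mathcal{CN}(\tau,I_n)$. Applying (9) to $\psi(z)=k(\tau+z,m)$, and then Jensen's inequality,

$$\begin{aligned}(1-\sigma^2)E[\log q(V,M)|\tau,m]&\ge\log E\big[k(\tau+Z_0,m)^{1-\sigma^2}\big]\\&=\log r(\tau,m)+\log E\big[k(Y,M)^{-\sigma^2}\big|\tau,m\big]\\&\ge\log r(\tau,m)-\sigma^2E[\log k(Y,M)|\tau,m].\end{aligned}$$

Averaging and using (11), we get

$$(1-\sigma^2)I(V;M)\ge I(T;M)-\sigma^2I(Y;M).$$

The Markov chains $V\to T\to M$ and $T\to Y\to M$ give $I(T;M|V)=I(T;M)-I(V;M)$ and $I(Y;M|T)=I(Y;M)-I(T;M)$. Thus, the last inequality is (10). ■

## V. Extremal Networks

The networks in this section have positive real gains, and are built from smaller networks of the following kind.

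**Definition 2** *A module is an acyclic network in which the source has no incoming link and one outgoing link, and the destination has one incoming link and no outgoing link.*

**Definition 3** *A block strategy of length $n$ for a module consists of a distribution for the source input $X_s\in\mathbb C^n$ and, for each relay $v$, a channel from its received block $Y_v$ to its transmitted block $X_v$. It must satisfy $E\|X_v\|^2\le n$ at every node. The information capacity $C^*$ is the supremum of $I(X_s;Y_t)/n$ over all $n$ and all block strategies.*

Every code defines a block strategy, so $C\le C^*$ by Fano's inequality. Suppose that a copy of a module is placed in a larger module, so that only its source receives from outside and only its destination transmits to the outside. A block strategy of the larger module then induces one of the copy. Therefore, the mutual information between the block sent by the source of the copy and the block received by its destination is at most $n$ times the information capacity of the copy. We call these two blocks the *input* and the *output* of the copy.

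A *distribution tree* from a node to a list of nodes is a directed tree with new internal nodes and the listed nodes as leaves. Its root has out-degree one, and its internal nodes have out-degree two. A *collection tree* is a distribution tree with all links reversed.

Given a module $\mathcal N$ and numbers $g,G>0$, we form a new module $\mathcal N'$ with terminals $s$ and $t$. It contains three families of disjoint copies of $\mathcal N$:

- $ab$ *entry copies*, arranged in $a$ groups of $b$;
- $(a-1)b$ *bypass copies*;
- $b$ *exit copies*, whose sources are denoted by $v_1,\dots,v_b$.

Using new nodes $w$ and $u_i,p_i,w_i$ for $1\le i\le a$, the copies are connected as follows.

1. A distribution tree joins $s$ to the sources of the entry copies.
2. For each $i$, a collection tree joins the destinations of the copies in group $i$ to $u_i$. The node $u_i$ has a link to $p_i$ and a link to $w_i$.
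3. A collection tree joins $w_1,\dots,w_a$ to $w$, and a distribution tree joins $w$ to the sources of the bypass copies.
4. Every $p_i$ has a link of power gain $g$ to every $v_j$. These $ab$ links form the *weak hop*.
5. A collection tree joins the destinations of all bypass and exit copies to $t$.

The links in items 1, 2, 3 and 5 have power gain $G$ and are called *strong*. Thus, information arriving at $u_i$ can continue through the bypass copies, or through the weak hop and the exit copies.

The node $p_i$ has one incoming and $b$ outgoing links, and $v_j$ has $a$ incoming links and one outgoing link. Every other node meeting a new link has at most three links, with at most two in each direction. Hence, if $\mathcal N$ is an $(a,b)$-network, so is $\mathcal N'$.

We start with a single link and apply this construction repeatedly. On the resulting modules we evaluate (2) at the following distribution: all inputs are $\mathcal{CN}(0,1)$ and independent, except that the $a$ transmitters of each weak hop send the same symbol. Let $\Phi$ be the minimum cut value for this distribution, so that $\Phi\le\overline C$.

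**Lemma 4** *Suppose that $\Phi(\mathcal N)\ge\varphi>0$, and choose*

$$g=\frac{e^{b\varphi}-1}{a^2b},\qquad G=e^{ab\varphi}-1. \tag{12}$$

*Then $\Phi(\mathcal N')\ge ab\varphi$.*

*Proof:* Divide the links of $\mathcal N'$ into classes: one for each copy of $\mathcal N$, one for the new weak hop, and one for the new strong links. All links leaving a node lie in one class, and so do all links entering a node. The inputs of different classes are independent. Consequently, the value $h(Y_{\Omega^c}|X_{\Omega^c})-h(Z_{\Omega^c})$ of a cut $\Omega$ is a sum of nonnegative terms, one for each class.

Say that a copy is *severed* if its source is in $\Omega$ and its destination is not. The term of a severed copy is the value of a cut of $\mathcal N$, so it is at least $\varphi$.

If a new strong link leads from $\Omega$ to $\Omega^c$, the cut has value at least $\log(1+G)=ab\varphi$, since the input of this link is independent of all other inputs. Assume that there is no such link. Then the sources of the entry copies are in $\Omega$, and the destinations of the bypass and exit copies are in $\Omega^c$.

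Call group $i$ *open* if the destination of at least one of its copies is in $\Omega$. In that case, $p_i\in\Omega$ and every bypass copy is severed. If group $i$ is not open, its $b$ copies are severed. There are three cases.

- No group is open. Then all $ab$ entry copies are severed.
- Some group is open and some group is not. Then at least $(a-1)b+b=ab$ copies are severed.
- All groups are open. Let $m$ be the number of nodes $v_j$ in $\Omega^c$. The $(a-1)b$ bypass copies and $b-m$ exit copies are severed. All nodes $p_i$ are in $\Omega$, so the weak hop contributes
$$\log(1+ma^2g)\ge\frac mb\log(1+ba^2g)=m\varphi,$$
by concavity and (12).

In each case, the value of the cut is at least $ab\varphi$. ■

The cut value is thus multiplied by $ab$. The next lemma shows that a bound $c$ on the information capacity is multiplied by less than $ab$, as long as the total rate $bc$ of the exit copies exceeds $ag$. The quantity $ag$ is the low-power rate of the weak hop when there is no cooperation on either side.

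**Lemma 5** *Suppose that $C^*(\mathcal N)\le c<\infty$. For all $g,G>0$ and $0<\sigma<1$,*

$$C^*(\mathcal N')\le abc-\kappa\Big(bc-\frac{ag}{\sigma^2}\Big),\qquad\kappa\triangleq\frac{1-\sigma^2}{2-\sigma^2}. \tag{13}$$

*Proof:* Fix a block strategy of length $n$ for $\mathcal N'$, and define $\Delta$ by

$$I(X_s;Y_t)=n(abc-\Delta).$$

We first show that $n\Delta$ bounds the dependence among the transmitters of the weak hop. Let $U_i$ be the tuple of inputs of the copies in group $i$. Let $A_i$ consist of their outputs, together with all blocks sent and received in the $i$th collection tree of item 2 and at $u_i,p_i,w_i$. Write $U=(U_i)$ and $A=(A_i)$.

Given $U$, the $A_i$ are independent, and the law of $A_i$ depends only on $U_i$. The copies in a group are independent parallel channels, and the rest of $A_i$ is generated from their outputs. Therefore,

$$I(U;A)+\mathrm{TC}(A)=\sum_{i=1}^aI(U_i;A_i)\le nabc.$$

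Since $X_s\to U\to A\to Y_t$ is a Markov chain, $I(U;A)\ge n(abc-\Delta)$. Let $X_i$ be the block sent by $p_i$, and let $X=(X_1,\dots,X_a)$. As $X_i$ is part of $A_i$, we conclude that

$$\mathrm{TC}(X)\le\mathrm{TC}(A)\le n\Delta. \tag{14}$$

Next, we show that $n\Delta$ also bounds the noise forwarded by the receivers of the weak hop. Put $T=\sqrt g\sum_iX_i$, so that $v_j$ receives $Y_j=T+Z_j$. Let $M_j$ be the output of the $j$th exit copy, let $M=(M_j)$, and let $B$ be the tuple of outputs of the bypass copies.

The variables $B$ and $M$ are independent given $A$. Moreover, $X_s\to A\to(B,M)\to Y_t$ and $A\to T\to M$ are Markov chains. Hence,

$$n(abc-\Delta)\le I(A;B)+I(A;M)\le n(a-1)bc+I(T;M),$$

which gives

$$I(T;M)\ge n(bc-\Delta). \tag{15}$$

The $M_j$ are independent given $T$. Each $M_j$ is obtained from $Y_j$ through the input of an exit copy, so $I(Y_j;M_j)\le nc$. Thus,

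$$I(T;M)\le\sum_{j=1}^bI(T;M_j)\le nbc-\sum_{j=1}^bI(Y_j;M_j|T),$$

and (15) implies

$$\sum_{j=1}^bI(Y_j;M_j|T)\le n\Delta. \tag{16}$$

Now introduce the auxiliary receiver $V=T+\sigma Z_0$, with $Z_0\sim\mathcal{CN}(0,I_n)$ independent of everything else. The $M_j$ are independent given $(T,V)$, and so

$$\begin{aligned}I(T;M)&\le I(T;V)+\sum_{j=1}^bI(T;M_j|V)\\&\overset{(i)}{\le}\frac{nag}{\sigma^2}+\mathrm{TC}(X)+\frac{\sigma^2}{1-\sigma^2}\sum_{j=1}^bI(Y_j;M_j|T)\\&\overset{(ii)}{\le}\frac{nag}{\sigma^2}+\frac{n\Delta}{1-\sigma^2}.\end{aligned} \tag{17}$$

Here, $(i)$ uses Lemma 2 with $\gamma=g/\sigma^2$, the power constraints, and Lemma 3, while $(ii)$ uses (14) and (16). Comparing (15) with (17), we obtain $\Delta\ge\kappa(bc-ag/\sigma^2)$. Since the strategy was arbitrary, (13) follows. ■

**Theorem 2** *For all integers $a,b\ge2$,*

$$\Gamma(a,b)=ab. \tag{18}$$

*The supremum is the same over acyclic networks with positive real gains, in which every node has at most $\max(a,b)+1$ neighbors, and whose capacity exceeds any prescribed number.*

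*Proof:* Theorem 1 gives $\Gamma(a,b)\le ab$. For the other direction, fix $\varphi>0$, $0<\sigma<1$ and an integer $J\ge1$. Put

$$\varphi_k=(ab)^{k-J}\varphi,\qquad\eta=\frac{e^\varphi-1}{\varphi}.$$

Let $\mathcal N_0$ be a single link of power gain $c_0=e^{\varphi_0}-1$. Then $\Phi(\mathcal N_0)=\varphi_0$ and $C^*(\mathcal N_0)\le c_0$. For $0\le k<J$, form $\mathcal N_{k+1}$ from $\mathcal N_k$, with the gains $g_k,G_k$ given by (12) at $\varphi_k$. By Lemmas 4 and 5, $\Phi(\mathcal N_k)\ge\varphi_k$ and $C^*(\mathcal N_k)\le c_k$, where

$$c_{k+1}=(a-\kappa)b\,c_k+\frac{\kappa a g_k}{\sigma^2}. \tag{19}$$

Let $\rho_k=c_k/\varphi_k$. The function $(e^x-1)/x$ is increasing, and $b\varphi_k\le\varphi$ for $k<J$. Hence, $\rho_0\le\eta$ and $ag_k\le\eta\varphi_k/a$. Dividing (19) by $\varphi_{k+1}=ab\varphi_k$,

$$\rho_{k+1}\le\Big(1-\frac\kappa a\Big)\rho_k+\frac\kappa a\cdot\frac{\eta}{ab\sigma^2}.$$

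Therefore, the network $\mathcal N_J$ satisfies

$$\frac{C}{\overline C}\le\rho_J\le\frac{e^\varphi-1}{\varphi}\Big(\frac1{ab\sigma^2}+e^{-\kappa J/a}\Big). \tag{20}$$

Taking $\varphi$ small, $\sigma$ close to one, and then $J$ large, the right side becomes arbitrarily close to $1/(ab)$. This proves (18). The networks $\mathcal N_J$ are acyclic, have positive gains, and satisfy the stated bound on the number of neighbors.

To make the capacity large, place $m\ge2$ copies of $\mathcal N_J$ between a distribution tree and a collection tree whose links have power gain $e^{m\varphi}-1$. Every cut is either crossed by a tree link or severs all $m$ copies. As in Lemma 4, this gives $\overline C\ge m\varphi$. The copies are parallel channels, so $C\le mc_J$. Thus, (20) still holds, while $C\ge m\varphi/(ab)$ by Theorem 1. ■

The constant $\kappa$ tends to zero as the noise of the auxiliary receiver approaches that of the actual receivers. However, it affects only the speed of the recursion and not its fixed point. This is why the argument yields the exact constant.

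**Corollary 1** *For $d\ge3$, the supremum of $\overline C/C$ over networks in which every node has at most $d$ neighbors lies between $(d-1)^2$ and $d^2$.*

*Proof:* Apply Theorem 1 with $a=b=d$ and Theorem 2 with $a=b=d-1$. ■

Hence, the factor $2d(d+1)$ of [3] can be replaced by $d^2$, and the leading constant cannot be lowered further. In particular, the degree-independent accuracy of the cut-set bound for symmetric diamond networks [8] does not extend to general networks.

The same networks give sharp bounds in the wideband regime. Let $C(\theta)$ be the capacity when all power gains are multiplied by $\theta$, and define the *wideband capacity* as $\dot C=\sup_{\theta>0}C(\theta)/\theta$. Let $F$ be the maximum flow from $s$ to $t$ in the wired network with link capacities $|h_{ji}|^2$.

**Corollary 2** *Every $(a,b)$-network satisfies*

$$\frac Fb\le\dot C\le aF, \tag{21}$$

*and neither constant can be improved.*

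*Proof:* By (3) and the ordinary max-flow min-cut theorem, $C^+(\theta)\le a\theta F$, and $C^+(\theta)/\theta\to aF$ as $\theta\to0$. Lemma 1 and Theorem 1 now give (21).

Lemma 5 holds for all gains, and (19) is linear in $(c_k,g_k)$. Therefore, $\mathcal N_J$ satisfies $C(\theta)\le\theta c_J$ for every $\theta$. It also satisfies $\varphi\le\overline C\le aF$. Hence, $\dot C\le\rho_J\varphi\le a\rho_JF$, and (20) shows that the lower bound is sharp.

For the upper bound, join $s$ to $a$ relays by a distribution tree with power gains $a^2$, and join each of these relays to $t$ with unit gain. Then $F=a$. If all relays decode the message and the last $a$ of them send the same codeword, the rate $\log(1+a^2\theta)$ is achieved. Thus, $\dot C\ge a^2=aF$. ■

## VI. Extension to MIMO

Suppose now that each node has any finite number of transmit and receive antennas. The gains in (1) become matrices $\mathbf H_{ji}$, the noises have identity covariance, and the power constraint applies to the sum over the antennas of a node. The degrees $a$ and $b$ still count nodes.

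**Theorem 3** *The supremum of $\overline C/C$ over multiple antenna $(a,b)$-networks is $ab$, independently of the numbers of antennas.*

*Proof:* The lower bound follows from Theorem 2, since a scalar link is a matrix link with one nonzero entry. For the upper bound, fix an admissible joint input distribution and put $\mathbf Q_i=E[X_iX_i^\dagger]$, so that $\mathrm{tr}\,\mathbf Q_i\le1$. Replace the functions in (3) by

$$f_j(\mathcal A)=\log\det\Big(\mathbf I+a\sum_{i\in\mathcal A}\mathbf H_{ji}\mathbf Q_i\mathbf H_{ji}^\dagger\Big). \tag{22}$$

By the Cauchy–Schwarz inequality, the second moment matrix of $\sum_{i\in\mathcal A}\mathbf H_{ji}X_i$ is at most $a\sum_{i\in\mathcal A}\mathbf H_{ji}\mathbf Q_i\mathbf H_{ji}^\dagger$ in the positive semidefinite order. Hence, by (4), the minimum cut value of this input distribution is at most the corresponding $C^+$.

The function (22) is nondecreasing and submodular. It describes the rate region of the vector multiple access channel at node $j$ with independent Gaussian inputs of covariances $a\mathbf Q_i$ [2]. If node $i$ uses covariance $a\mathbf Q_i$ whenever it transmits, the scheme of Theorem 1 meets the power constraints and achieves $C^+/(ab)$. Taking the supremum over the input distributions gives $C\ge\overline C/(ab)$. ■

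## VII. Conclusion

We have determined the worst-case ratio of the cut-set bound to the capacity of a Gaussian relay network with one source and one destination. It equals the product of the bounds on the in-degree and the out-degree, whenever both are at least two, and for any number of antennas. Scheduled multiple access coding with routing always attains this guarantee, and no scheme has a better one. In the extremal networks, dependence among transmitters and forwarding of noise by receivers both use up rate on links which have none to spare. These networks are large and their links are one-way. The exact ratio for reciprocal gains, and for multicast to several destinations, is not determined here.

## References

[1] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[2] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

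[3] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011; arXiv:0906.5394.

[4] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[5] T. A. Courtade and A. Özgür, "Approximate capacity of Gaussian relay networks: Is a sublinear gap to the cut-set bound plausible?" in *Proc. IEEE ISIT*, 2015.

[6] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," *IEEE Trans. Inf. Theory*, vol. 64, 2018; arXiv:1606.01374.

[7] R. Wydaeghe, "The uncomputability of Gaussian network capacity," arXiv:2612.51166.

[8] U. Niesen and S. N. Diggavi, "The approximate capacity of the Gaussian $N$-relay diamond network," *IEEE Trans. Inf. Theory*, vol. 59, 2013; arXiv:1008.3813.

[9] S. Kannan and P. Viswanath, "Capacity of multiple unicast in wireless networks: A polymatroidal approach," *IEEE Trans. Inf. Theory*, vol. 60, 2014; arXiv:1111.4768.

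[10] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[11] D. Traskov and G. Kramer, "Reliable communication in networks with multi-access interference," in *Proc. IEEE ITW*, 2007.

[12] W. Kang, N. Liu, and W. Chong, "The Gaussian multiple access diamond channel," *IEEE Trans. Inf. Theory*, vol. 61, 2015; arXiv:1104.3300.

[13] S. Saeedi Bidokhti and G. Kramer, "Capacity bounds for diamond networks with an orthogonal broadcast channel," *IEEE Trans. Inf. Theory*, vol. 62, 2016; arXiv:1510.00994.

[14] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," *IEEE Trans. Inf. Theory*, vol. 66, 2020; arXiv:1811.11303.

[15] S. Saeedi Bidokhti, V. M. Prabhakaran, and S. N. Diggavi, "Capacity results for multicasting nested message sets over combination networks," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

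[16] E. L. Lawler and C. U. Martel, "Computing maximal 'polymatroidal' network flows," *Math. Oper. Res.*, vol. 7, 1982.

[17] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[18] C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.*, vol. 180, 1982.
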